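\documentclass[a4paper]{amsproc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{claim}[prop]{Claim}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{dfn}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Xint}{X_{\mathrm{int}}}
\newcommand{\Xhor}{X_{\mathrm{hor}}}
\newcommand{\sign}{\operatorname{sign}}

\title{Every Krieger-Type Occurs in the Planar Ising Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37A40, 37A20, 60G60, 82B20}
\keywords{nonsingular shift, Markov random field, Ising model, Krieger-type, associated flow}

\begin{document}

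\begin{abstract}
At every temperature below the critical one, the nearest-neighbor Ising model on $\Z^2$ in a suitable external field has an extremal Gibbs state for which the shift is nonsingular, ergodic and of any prescribed Krieger-type, including $\mathrm{II}_\infty$ and $\mathrm{III}_\lambda$, $0\leq\lambda<1$. The field lies in $\ell^p$ for all $p>1$, and any approximately transitive flow can be prescribed as the associated flow. Thus the Krengel--Weiss question has a positive answer for two-state Markov fields with the Doeblin condition. Above the critical temperature only the types $\mathrm{II}_1$ and $\mathrm{III}_1$ occur. A sufficient condition for type $\mathrm{III}_1$ is given for general finite-state Markov fields.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Theorems}

Halmos \cite{Hal} asked when a nonsingular transformation has an absolutely continuous sigma-finite invariant measure. Krieger's classification into the types $\mathrm{II}_1$, $\mathrm{II}_\infty$ and $\mathrm{III}_\lambda$, $0\leq\lambda\leq1$, refines this problem. The question of which types a shift can have goes back to Krengel and Weiss (see \cite{Kre,AR}), and the first Bernoulli shift of type $\mathrm{III}$ is due to Hamachi \cite{Ham}.

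For product measures the answer is a dichotomy. After the work of Kosloff \cite{Kos1} and of Danilenko and Lema\'nczyk \cite{DL}, it was proved by Bj\"orklund, Kosloff and Vaes \cite{BKV} that a conservative two-state Bernoulli shift of $\Z^d$ is never of type $\mathrm{II}_\infty$, and that it is of type $\mathrm{II}_1$ or $\mathrm{III}_1$ if its marginals are bounded below. The other types were found by leaving this framework. Kosloff and Soo \cite{KS} obtained $\mathrm{III}_\lambda$, $0<\lambda<1$, and Berendschot and Vaes \cite{BV1,BV2} obtained $\mathrm{II}_\infty$ and $\mathrm{III}_0$, in both cases with infinitely many states. With two states, further types appear for groups that have infinitely many ends \cite{BKV}.

The results on Markov chains point the same way. For inhomogeneous chains with the Doeblin condition on a mixing subshift of finite type, conservativeness implies ergodicity \cite{Kos2,Dan}. Avraham-Re'em \cite{AR} showed that the type is then $\mathrm{III}_1$ whenever the transition matrices do not converge, and he proved the dichotomy for two states and for the Golden Mean subshift. It is natural to expect that on $\Z^d$, finitely many states together with short-range dependence and the Doeblin condition leave room only for $\mathrm{II}_1$ and $\mathrm{III}_1$. We show that this is false in dimension two, for the simplest model with a phase transition.

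\vspace{5mm}

Our setting is the following. Let $\mathcal S$ be a finite set, let $X=\mathcal S^{\Z^d}$, and let $\Z^d$ act by the shift $(T_gx)_v=x_{v+g}$. Write $B_r(v)$ for the cube of radius $r$ around $v$ in the supremum norm, and $B_r=B_r(0)$. A probability measure $\mu$ on $X$ is a \emph{Markov field} of range $r$ if there are kernels $p_v$, $v\in\Z^d$, with
$$\mu\left(x_v=a\mid x_u,\ u\neq v\right)=p_v\left(a\mid\zeta_v(x)\right),\qquad\zeta_v(x):=\left(x_{v+u}:u\in B_r\setminus\{0\}\right).$$
It satisfies the \emph{Doeblin condition} if
\begin{equation}\label{Doeblin}\tag{$\boldsymbol D$}
\exists\delta>0,\quad p_v(a\mid\zeta)\geq\delta\ \text{ for all }v,a,\zeta.
\end{equation}
A measure is \emph{tail-trivial} if every Borel set that is invariant under changes of finitely many coordinates is null or conull. Product measures and the Markov chains above are always tail-trivial. For fields we impose this as a requirement, since otherwise one could store an arbitrary nonsingular system in a mixture of phases.

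The \emph{Ising model} at inverse temperature $\beta>0$, in a bounded external field $h:\Z^d\to\R$, has $\mathcal S=\{-1,1\}$ and
$$p_v(a\mid\zeta_v(x))\ \propto\ \exp\Big(a\Big(\beta\sum_{u\sim v}x_u+h_v\Big)\Big),$$
where $u\sim v$ are nearest neighbors. Markov fields with these kernels are called \emph{Gibbs states} for $h$. They satisfy \eqref{Doeblin}, and the tail-trivial ones are the extremal ones. Let $\beta_c$ be the critical inverse temperature.

\begin{theorem}\label{ThmA}
Let $d=2$ and $\beta>\beta_c$. For each of the types $\mathrm{II}_1$, $\mathrm{II}_\infty$ and $\mathrm{III}_\lambda$, $0\leq\lambda\leq1$, there is a field $h\in\bigcap_{p>1}\ell^p(\Z^2)$ and a tail-trivial Gibbs state for $h$, for which the shift is nonsingular, conservative, ergodic and of that type.

Moreover, for every sequence $(\eta_k:k\geq1)$ of finitely supported probability measures on $\R$, the field and the state can be chosen so that the associated flow is the tail boundary flow of $(\eta_k)$. In all cases the Radon--Nikodym derivatives of the shift are continuous.
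\end{theorem}

Tail boundary flows are defined in Section \ref{SecPre}. They include all approximately transitive flows, so every nonatomic product odometer is orbit equivalent to the shift on a planar Ising state.

The range $p>1$ is optimal. If $h\in\ell^1$, every Gibbs state for $h$ is equivalent to a Gibbs state for the zero field, and the latter is shift-invariant by the theorem of Aizenman \cite{Aiz} and Higuchi \cite{Hig}. Our examples come from the failure of that theorem for infinite measures. Let $m_*>0$ be the spontaneous magnetization, and define
\begin{equation}\label{field}
h^0_v=\pm\frac{6}{m_*\,j\,(2j+1)^2}\quad\text{for }v\in B_j\big((0,\pm10j^2)\big),\ j\geq1,
\end{equation}
and $h^0_v=0$ elsewhere.

\begin{theorem}\label{ThmB}
Let $d=2$ and $\beta>\beta_c$. The Ising model in zero field has an infinite, sigma-finite, shift-invariant Gibbs measure $\nu$ that is tail-trivial and ergodic for the shift. This measure is equivalent to a Gibbs state for $h^0$, for which the shift is therefore of type $\mathrm{II}_\infty$.
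\end{theorem}

The next two theorems show that small fields and low temperature are both needed. The first holds for all Markov fields with \eqref{Doeblin}, with no mixing assumption.

\begin{theorem}\label{ThmC}
Let $d\geq2$ and let $\mu$ be a tail-trivial Markov field with the Doeblin condition \eqref{Doeblin}. If the shift is nonsingular and conservative, then it is ergodic. It is of type $\mathrm{III}_1$ unless there is a kernel $p$ with
$$\sum_{v\in\Z^d}\sum_{a,\zeta}\left(p_v(a\mid\zeta)-p(a\mid\zeta)\right)^2<\infty.$$
\end{theorem}

\begin{theorem}\label{ThmD}
Let $d\geq2$, $\beta<\beta_c$, and let $\mu$ be the unique Gibbs state for a bounded field $h$. Suppose that the shift is nonsingular and conservative. Then it is of type $\mathrm{II}_1$ if $h-b\in\ell^2(\Z^d)$ for some constant $b$, and of type $\mathrm{III}_1$ otherwise.
\end{theorem}

Thus, in the plane, the set of possible Krieger-types detects the phase transition. We do not decide the case $\beta=\beta_c$.

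\subsection{About the Proof}

The measure $\nu$ lives on configurations with one infinite interface, which has the plus phase above it and the minus phase below it. The height of the interface is distributed by counting measure, like the position of a random walk in its infinite stationary version. The field $h^0$ charges a logarithmic price for this height and makes the total mass finite. Decaying fields have been studied for the persistence of the phase transition \cite{BCCP}, and here they serve to locate an interface.

The main step is the tail-triviality of $\nu$. Two independent interfaces meet infinitely often, and we use the meetings to exchange the two configurations on a large finite set. Comparing two copies in this way follows van den Berg \cite{vdB} and Georgii and Higuchi \cite{GH}, and the exchange is the cluster swapping of Sheffield \cite{She}. We use no local limit theorem for the interface. Besides monotonicity, the only input about the model is the exponential tail of subcritical random-cluster volumes, so the argument covers all $\beta>\beta_c$.

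The interface also supplies the infinite state space used in \cite{KS,BV1}. The average spin in a large distant box is close to $\pm m_*$, according to the side on which the interface passes. A weak field on a few such boxes therefore adds to the energy a random variable with an almost prescribed discrete law. An inductive construction, in the tradition of \cite{Ham}, turns these variables into the steps of a random walk whose tail boundary is the associated flow. Theorem \ref{ThmC} adapts the Hopf Argument of \cite{Kos2,Dan,BKV,AR}, and Theorem \ref{ThmD} adds to it an inequality of Ding, Song and Sun \cite{DSS}.

\section{Preliminaries}\label{SecPre}

\subsection*{The Maharam Extension and the Associated Flow}

For a nonsingular automorphism $g$ of $(X,\mu)$ write $\omega_g=d\mu\circ g/d\mu$, and for $g\in\Z^d$ write $\omega_g=\omega_{T_g}$. The shift is conservative if and only if $\sum_g\omega_g=\infty$ a.e. An ergodic action on a nonatomic space is conservative. Under \eqref{Doeblin} the measure is nonatomic and the shift is essentially free.

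The \emph{Maharam extension} is the action
$$\widetilde T_g(x,t)=\left(T_gx,\,t-\log\omega_g(x)\right)$$
on $X\times\R$. It is conservative whenever the shift is \cite[Theorem 5.5]{Sch}. The \emph{associated flow} of an ergodic shift is the action of $\R$, by translation in $t$, on the $\widetilde T$-invariant functions in $L^\infty(X\times\R)$. The type is $\mathrm{III}_1$ if this flow is trivial, $\mathrm{III}_\lambda$ if it is the rotation flow on $\R/\Z\log\lambda$, and $\mathrm{III}_0$ if it is not transitive. For amenable actions of type $\mathrm{III}$ the flow determines the orbit equivalence class \cite{Kri,CFW}.

Let $(\eta_k:k\geq1)$ be finitely supported probability measures on $\R$, and equip $\R\times\R^{\mathbb N}$ with $dt\otimes\bigotimes_k\eta_k$. Consider the bounded functions that, for every $i$, depend only on
$$(t+y_1+\dots+y_i,\ y_{i+1},\ y_{i+2},\dots).$$
Translation in $t$ on this algebra is the \emph{tail boundary flow} of $(\eta_k)$. By Connes and Woods \cite{CW1,CW2}, the associated flows of product odometers, which are the approximately transitive flows, are all of this form.

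\subsection*{Gibbs Measures}

Let $\theta_v$ flip the spin at $v$, and let $\Theta$ be the group generated by the flips. Tail-triviality means ergodicity under $\Theta$. A sigma-finite measure $\nu$ is \emph{Gibbs} for $h$ in a set $\Lambda$ if
$$\frac{d\nu\circ\theta_v}{d\nu}(x)=\exp\Big(-2x_v\Big(\beta\sum_{u\sim v}x_u+h_v\Big)\Big),\qquad v\in\Lambda.$$
When $\Lambda=\Z^d$ we call $\nu$ a \emph{Gibbs measure}. Gibbs states are the Gibbs measures of mass one.

For finite $\Lambda$ let $\mu^x_\Lambda$ be the zero-field Ising measure in $\Lambda$ with boundary condition $x$. A measure $\nu$ is Gibbs in $\Lambda$ for the zero field exactly when $\nu(f)=\int\mu^x_\Lambda(f)\,d\nu(x)$ for all $f\geq0$. We use the standard consequences of the FKG inequality \cite[Chapter 3]{FV}. The measure $\mu^x_\Lambda$ is stochastically increasing in $x$. The plus measures $\mu^+_\Lambda$ decrease to the shift-ergodic, tail-trivial state $\mu^+$ as $\Lambda$ grows. The symmetric statements hold for $\mu^-$. Put $m_r=\mu^+_{B_r}(x_0)$ and $m_*=\mu^+(x_0)$.

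\subsection*{Contours}

Let $d=2$. Adding the diagonals $\{v,v+(1,1)\}$ to $\Z^2$ gives a triangulation $\T$. The diagonals are used only for topology and carry no interaction. Plus and minus paths and clusters are taken in $\T$.

An edge of the hexagonal lattice dual to $\T$ is a \emph{contour edge} of $x$ if it separates opposite spins. Every dual vertex meets zero or two contour edges. Hence these edges form disjoint simple cycles and bi-infinite simple paths, called \emph{contours}. Each contour has a plus path along one side and a minus path along the other. The following two statements are proved in Appendix \ref{App}.

\begin{lem}\label{screen}
Let $\Lambda$ be finite. Let $\Delta(x)$ be the set of sites of $\Lambda$ that neither belong to, nor are $\T$-adjacent to, a minus path starting outside $\Lambda$. Under a measure that is Gibbs in $\Lambda$ for the zero field, given $\Delta$ and the spins outside $\Delta$, the spins in $\Delta$ have the law $\mu^+_\Delta$.
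\end{lem}

\begin{prop}\label{plus}
Let $\beta>\beta_c$. There are $C,c>0$ such that the following hold for all finite $\Lambda$.
\begin{enumerate}
\item If $A$ is a set of $k$ unit squares, connected through common sides, then the $\mu^+_\Lambda$-probability that the contours meeting $A$ have total length at least $n$ is at most $C^ke^{-cn}$.
\item Under $\mu^+_\Lambda$, and under $\mu^+$, the probability that a minus path joins $v$ to the complement of $B_r(v)$ is at most $Ce^{-cr}$.
\item $0\leq m_r-m_*\leq Ce^{-cr}$.
\end{enumerate}
\end{prop}

\section{Notations}

We write $\mu(f)=\int f\,d\mu$, and $|v|$ for the supremum norm of $v=(v_1,v_2)$. A \emph{local} function depends on finitely many coordinates. The letters $C,c$ denote positive constants that may change from line to line, and $C_r$ may also depend on $r$. The average of the spins in $B_r(v)$ is denoted by $M_r(v)$.

In Sections \ref{SecInt}--\ref{SecIII} we fix $d=2$ and $\beta>\beta_c$. We write $U=T_{(0,1)}$ for the vertical shift, and $\Gamma$ for the countable group of homeomorphisms generated by the shifts and the flips.

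\section{The Interface Measure}\label{SecInt}

Let $\Xint$ be the set of configurations with exactly one infinite contour. This contour is the \emph{interface} $\gamma=\gamma(x)$. Define $s=s(x)\in X$ by $s_v=1$ on the plus side of $\gamma$ and $s_v=-1$ on its minus side. Let $\partial\gamma$ be the set of endpoints of the $\T$-edges crossed by $\gamma$, so that $x=s$ on $\partial\gamma$. For $r\geq1$ put
$$E_r=\{x\in\Xint:s\text{ is not constant on }B_r\},$$
and define
$$\varrho_x(v)=\max\{r\geq0:s\text{ is constant on }B_r(v)\},\qquad w(x)=(1+\varrho_x(0))^{-4}.$$

Let $\D_r$ be the union of the closed hexagonal faces around the sites of $B_r$. An \emph{arm} at $\D_r$ is a maximal path that starts at a vertex of $\D_r$ and consists of contour edges not contained in $\D_r$. An arm is either infinite or ends at another vertex of $\D_r$. Arms do not depend on the spins in $B_r$, and we count them by their starting vertices.

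\begin{lem}\label{arms}
Let $x\in E_r$.
\begin{enumerate}
\item If $y=x$ outside $B_r$, then $y\in E_{r+1}$, and $s(y)$ differs from $s(x)$ at finitely many sites.
\item If $x$ has three arms at $\D_r$ of length at least $n$, then one of the two configurations $x^\pm$, obtained by setting all spins in $B_r$ to $\pm1$, has a finite contour of length at least $n$ that meets $\D_r$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The configuration $x$ has exactly two infinite arms and no infinite contour that avoids $\D_r$. The same is then true of $y$, so $y$ has exactly one infinite contour. The first edge of an infinite arm separates two sites of $B_{r+1}$, so $y\in E_{r+1}$. The two interfaces agree outside a bounded set and have the same spins along them there. Hence $s(x)=s(y)$ outside a large square.

(2) One of the three arms, say $\alpha$, is finite. Close it to a Jordan curve through the interior of $\D_r$, and fix a $\T$-edge crossed by $\alpha$. Suppose that $\alpha$ lies on the infinite contour of both $x^-$ and $x^+$. From $x^-$ we get an infinite plus path that avoids $B_r$ and starts at the plus endpoint of the edge. From $x^+$ we get such a minus path from the other endpoint. Neither path crosses the Jordan curve, and they start on opposite sides of it. This is impossible.
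\end{proof}

In particular $\Xint$ is $\Gamma$-invariant. Let $\Xhor$ be the set of $x\in\Xint$ such that
$$\sum_{j\in\Z}w(U^jx)<\infty\quad\text{and}\quad s_{(0,j)}=\sign j\ \text{ for all large }|j|.$$
The first condition implies $\varrho_x(0,j)\to\infty$ as $|j|\to\infty$. Since $\varrho_x$ is $1$-Lipschitz, $\Xhor$ is shift-invariant. It is flip-invariant by Lemma \ref{arms}(1).

\begin{dfn}
An \emph{interface measure} is a nonzero shift-invariant Gibbs measure $\nu$ for the zero field that is carried by $\Xhor$ and has $\nu(E_1)<\infty$.
\end{dfn}

Covering $E_r$ by translates of $E_1$, we see that an interface measure satisfies
\begin{equation}\label{growth}
\nu(E_r)\leq Cr^2,\quad\text{and hence}\quad\nu(w)<\infty.
\end{equation}

\begin{prop}\label{exist}
An interface measure exists.
\end{prop}

\begin{proof}
Let $\xi_v=1$ if $v_2\geq1$ and $\xi_v=-1$ otherwise. Put
$$\Lambda_N=\Z^2\cap\left([-2N,2N]\times[-2N^2,2N^2]\right),\qquad P_N=\mu^\xi_{\Lambda_N}.$$
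By Lemma \ref{arms}, $P_N$ is carried by $\Xint$. Let $\ell$ be the number of vertices of $\gamma$ in the strip $[-2N-1,2N+1]\times\R$.

\begin{claim}
$P_N(\ell^2)\leq CN^2$.
\end{claim}

\begin{proof}
The coordinatewise product $x\mapsto x\xi$ turns the boundary condition $\xi$ into the plus boundary condition. It affects only the edges that join heights $0$ and $1$, so $P_N(\{x\})\leq e^{CN}\mu^+_{\Lambda_N}(\{x\xi\})$. Let $A$ be the row of unit squares of the strip between these heights. Every excursion of $\gamma$ from $A$ inside the strip is part of a contour of $x\xi$ that meets $A$. Proposition \ref{plus}(1) now gives $P_N(\ell\geq n)\leq e^{CN-cn}$.
\end{proof}

Define
$$\psi_N(g)=\Big(1-\frac{|g_1|}{N}\Big)_+\Big(1-\frac{|g_2|}{N^2}\Big)_+,\qquad\nu_N=\frac1N\sum_{g\in\Z^2}\psi_N(g)\,(T_g)_*P_N.$$
Fix $r$ and let $N$ be large. Then $\nu_N$ is Gibbs in $B_r$. If $T_gx\in E_r$, then $\gamma(x)$ crosses an edge of $B_r(g)$. Hence
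\begin{equation}\label{mass}
\frac1N\sum_{g:\,|g_1|\leq N+1}P_N(T_gx\in E_r)\leq\frac{Cr^2P_N(\ell)}N\leq Cr^2.
\end{equation}

Identify $\Xint$ with the graph $\{(x,s(x))\}$ inside
$$\Omega=\{(x,s)\in X\times X:s\text{ is not constant}\}.$$
This space is the increasing union of the compact open sets $\overline E_r$ on which $s$ is not constant on $B_r$. By \eqref{mass}, a subsequence of $(\nu_N)$ converges vaguely to a measure $\nu$ on $\Omega$ with $\nu(\overline E_r)\leq Cr^2$.

If $(x,s)\in\Omega$ lies in the closure of the graph, then $s$ has no finite contour, and $x=s$ on both sides of every contour of $s$. Since $s$ has at least one contour, we obtain:
\begin{equation}\label{closure}
\text{if such an $x$ has at most one infinite contour, then $x\in\Xint$ and $s=s(x)$.}
\end{equation}

\begin{claim}
The measure $\nu$ is carried by the graph.
\end{claim}

\begin{proof}
Under $P_N$, given $\gamma$, the spins in $\Lambda_N\setminus\partial\gamma$ have a plus measure on the plus side and a minus measure on the minus side. By Proposition \ref{plus}(1) and \eqref{mass}, the set of $x\in E_{r+1}$ with a finite contour of length at least $n$ meeting $\D_r$ has $\nu_N$-measure at most $C_re^{-cn}$.

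Let $\mathcal A_{r,n}$ be the local event that $x$ has three arms at $\D_r$ of length at least $n$. Changing the spins in $B_r$ distorts $\nu_N$ by at most a factor $C_r$. So Lemma \ref{arms} gives $\nu_N(E_r\cap\mathcal A_{r,n})\leq C_re^{-cn}$, and therefore $\nu(\overline E_r\cap\bigcap_n\mathcal A_{r,n})=0$. A configuration with two infinite contours belongs to $\bigcap_n\mathcal A_{r,n}$ for all large $r$. Now apply \eqref{closure}.
\end{proof}

\begin{claim}
The measure $\nu$ is shift-invariant and Gibbs for the zero field.
\end{claim}

\begin{proof}
The function $\psi_N$ is $1/N$-Lipschitz in each coordinate, so invariance follows from \eqref{mass}.

Next, each flip $\theta$ is continuous on the graph in the topology of $\Omega$. Indeed, let $(x_n,s(x_n))\to(x,s(x))$. By Lemma \ref{arms}(1) the points $(\theta x_n,s(\theta x_n))$ stay in some $\overline E_r$, and by \eqref{closure} their only limit point is $(\theta x,s(\theta x))$.

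All our measures are carried by the graph. Hence $\nu_N(f)\to\nu(f)$ along the subsequence for every bounded $f$ that is continuous on the graph and supported in some $E_r$. This class of functions is preserved by the flips and by multiplication by local functions. So the Gibbs identities pass to the limit.
\end{proof}

It remains to show that $\nu(\Xhor)>0$, since the restriction of $\nu$ to $\Xhor$ is then an interface measure. Consider $u=s_{(0,1)}-s_{(0,0)}$, which is continuous and compactly supported on $\Omega$. Under $P_N$ the vertical increments of $s$ add up to $2$ in every column. In the strip at most $\ell$ of them are nonzero, all at heights of absolute value at most $\ell$. Therefore
$$\nu_N(u)=2+O\left(N^{-3}P_N(\ell^2)\right),\qquad\text{and}\qquad\nu(u)=2.$$

The function $w$ is positive and $\nu$-integrable, so the dissipative part of $U$ is $\{\sum_jw\circ U^j<\infty\}$. The ergodic sums of $u$ under $U$ are bounded by $2$. By Hopf's ratio ergodic theorem \cite[Chapter 2]{Aar}, $u$ therefore has integral zero over the conservative part. On the dissipative part the limits $s_{(0,\pm\infty)}$ exist. The integral of $u$ over this part equals the integral of $s_{(0,+\infty)}-s_{(0,-\infty)}$ over a fundamental domain for $U$. As this integral is positive, $\nu(\Xhor)>0$.
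\end{proof}

\subsection{The Height of the Interface}

Let $\nu$ be an interface measure. For $x\in\Xhor$ define
$$H_n(x)=\#\{j>0:s_{(n,j)}=-1\}-\#\{j\leq0:s_{(n,j)}=1\}.$$
Then $H_n\circ T_g=H_{n+g_1}-g_2$, and a flip changes $H_n$ for finitely many $n$ only. The set $X_0=\{H_0=0\}$ is a fundamental domain for $U$, with projection $\pi x=U^{H_0(x)}x$. Every $U$-orbit meets $E_1$, so $0<\nu(X_0)\leq\nu(E_1)$. In particular $\nu$ is infinite.

The map $S=\pi\circ T_{(1,0)}$ is a bijection of $X_0$ that is piecewise a shift, so it preserves $\nu|_{X_0}$. We have
$$S^n\pi x=T_{(n,H_n(x))}x,\qquad H_{n+1}-H_n=H_1\circ S^n\circ\pi.$$
Let $e_n=\#\{j:s_{(n,j)}\neq s_{(n+1,j)}\}$. Then $|H_1-H_0|\leq e_0\leq\sum_j\one_{E_1}\circ U^j$, and therefore
\begin{equation}\label{steps}
\int_{X_0}|H_1|\,d\nu\leq\int_{X_0}e_0\,d\nu=\int_{X_0}e_n\,d\nu\leq\nu(E_1).
\end{equation}

By the ergodic theorem the slope $\tau=\lim_{n\to\infty}H_n/n$ exists a.e., and it is $\Gamma$-invariant. Disintegrate the finite measure $w\nu$ over $\tau$ and divide the components by $w$. Almost every resulting measure has the same Radon--Nikodym derivatives under $\Gamma$ as $\nu$, and so it is again an interface measure. \emph{From now on $\nu$ is a fixed interface measure whose slope is a.e.\ constant.}

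Let $L_r(x)$ be the least $L\geq0$ such that $s\equiv\sign(j-H_0)$ on $B_r((0,j))$ whenever $|j-H_0|>L$. Put $W=L_0+\sum_jw\circ U^j$. These functions are finite on $\Xhor$ and $U$-invariant. Write $W_n=W\circ T_{(n,0)}=W\circ S^n\circ\pi$.

\begin{lem}\label{meet}
For $\nu\otimes\nu$-a.e.\ $(x,y)$, both as $n\to+\infty$ and as $n\to-\infty$,
$$\liminf\left(|H_n(x)-H_n(y)|+W_n(x)+W_n(y)\right)<\infty.$$
\end{lem}

\begin{proof}
We may assume $x,y\in X_0$. The integer-valued function $H_1(x)-H_1(y)$ is integrable. Its ergodic averages under $S\times S$ tend to zero, so it has mean zero on almost every ergodic component. By Atkinson's theorem \cite{Atk}, the skew product that it defines on $X_0\times X_0\times\Z$ is conservative. Thus almost every point of $\{W(x)+W(y)\leq k\}\times\{0\}$ returns to this set infinitely often, in both directions of time. Let $k\to\infty$.
\end{proof}

\subsection{The Two Phases}

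The sets $E_r$ are determined by $s$ and have finite measure. So $\nu$ has conditional probabilities $\kappa_s$ given $s$.

\begin{lem}\label{phases}
For a.e.\ $s$, the measure $\kappa_s$ is Gibbs in every finite set disjoint from $\partial\gamma$. It stochastically dominates $\mu^+$ on $\{v:s_v=1\}$, and it is dominated by $\mu^-$ on $\{v:s_v=-1\}$.
\end{lem}

\begin{proof}
A flip outside $\partial\gamma$ does not change $\gamma$, which proves the first assertion.

Every minus cluster on the plus side is finite. To see this, join such a cluster to the infinite plus path along $\gamma$ by a path that does not cross $\gamma$. This path crosses some other contour an odd number of times. That contour is a cycle which separates the cluster from the infinite plus path, so it encloses the cluster.

Apply Lemma \ref{screen} with $\Lambda=(B_r\cap\{s=1\})\setminus\partial\gamma$. Since these clusters are finite, every site of $\{s=1\}\setminus\partial\gamma$ belongs to $\Delta$ for all large $r$. The remaining sites of $\{s=1\}$ are plus. As $\mu^+_\Delta$ dominates $\mu^+$, the assertion follows on letting $r\to\infty$. The minus side is symmetric.
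\end{proof}

Consequently,
\begin{equation}\label{sandwich}
\text{if $s\equiv1$ on $B_{r+1}(v)$, then on this square $\kappa_s$ lies between $\mu^+$ and $\mu^+_{B_r(v)}$}
\end{equation}
in the stochastic order. The symmetric statement holds when $s\equiv-1$.

\section{\texorpdfstring{Proof of the Type $\mathrm{II}_\infty$ Case}{Proof of the Type II-infinity Case}}\label{SecII}

Here we prove Theorem \ref{ThmB}. Put $a=6/m_*$, $R_j=10j^2$ and $z_j=(0,R_j)$, and define
$$M_j^\pm=M_j(\pm z_j),\qquad Y_j=\frac aj\left(M_j^+-M_j^--2m_*\right),\qquad F_n=\sum_{j\leq n}Y_j.$$
Up to constants, $F_n$ are the partial sums of $\sum_vh^0_vx_v$. Note that
$$\sum_v|h^0_v|^p\leq C\sum_jj^{2-3p}<\infty\quad\text{for }p>1,$$
and that
\begin{equation}\label{folner}
\|Y_j\circ T_g-Y_j\|_\infty\leq C|g|j^{-2}.
\end{equation}

\begin{prop}\label{confine}
The sequence $F_n$ converges $\nu$-a.e.\ to a finite function $F$, and $\nu(e^F)<\infty$.
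\end{prop}

\begin{proof}
Let $Q_j^\pm=B_{2j}(\pm z_j)$ and $Q_j=Q_j^+\cup Q_j^-$. Let $r_j=R_j+6j$ and
$$A_j=\{v:R_j+3j\leq|v|\leq r_j\}.$$
The squares $Q_j^\pm$ are disjoint, non-adjacent, and disjoint from all the annuli $A_i$. Let $D_j$ be the event that $A_j$ is crossed, from its inner to its outer boundary, both by a plus path and by a minus path. Put $G_k=\bigcap_{j>k}D_j$ for $k\geq0$. These events do not depend on the spins in any $Q_j$. Each $E_r$ is contained in $G_k$ for large $k$, because of the two paths along $\gamma$.

\begin{claim}\label{Gk}
$\nu(G_k)\leq C(k+1)^4$.
\end{claim}

\begin{proof}
Outside $E_{r_j}$ the annulus $A_j$ lies on one side of $\gamma$. So $\kappa_s(D_j)\leq Cj^2e^{-cj}$ there, by Lemma \ref{phases} and Proposition \ref{plus}(2). Using \eqref{growth},
$$\nu(G_k)\leq\nu(E_{r_{k+1}})+\sum_{j>k}\nu\left(D_j\cap E_{r_{j+1}}\setminus E_{r_j}\right)\leq C(k+1)^4+C\sum_jj^6e^{-cj}.\qedhere$$
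\end{proof}

\begin{claim}
The series $\sum_j(M_j^+-m_*)/j$ and $\sum_j(M_j^-+m_*)/j$ converge a.e.
\end{claim}

\begin{proof}
We treat the first series, the second being symmetric. Put $b_j(x)=\mu^x_{Q_j^+}(M_j^+)$. By monotonicity $b_j\leq m_j$. On the finite measure space $G_k$ the functions $M_j^+-b_j$ are bounded martingale differences. Hence $\sum_j(M_j^+-b_j)/j$ converges a.e.\ and in $L^2(G_k)$. By Proposition \ref{plus}(3) it is enough to show that the nonnegative series $\sum_j(m_j-b_j)/j$ converges a.e.

Fix $L$ and let $\mathcal E=\{|H_0|+L_0\leq L\}$. This set is determined by $s$ and is contained in $E_{L+1}$, hence in some $G_k$. Let $\varphi_j$ be the fraction of sites of $B_j(z_j)$ with $s=-1$. By Lemma \ref{phases},
$$\kappa_s(M_j^+)\geq m_*-2\varphi_j.$$
On $\mathcal E$, for all $j$ beyond some $j_0=j_0(L)$, the central column of $B_j(z_j)$ has $s=1$. So each row of this square that contains a site with $s=-1$ also contains a horizontal edge across which $s$ changes. Thus $\varphi_j$ is at most $1/j$ times the number of such edges in $B_j(z_j)$. An edge between the columns $n$ and $n+1$ lies in at most one of these squares, and then $j\geq|n|$. By \eqref{steps},
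$$\int_{\mathcal E}\sum_{j>j_0}\frac{\varphi_j}j\,d\nu\leq\sum_{n\in\Z}\frac1{\max(1,n^2)}\int_{\{|H_0|\leq L\}}e_n\,d\nu<\infty.$$
It follows that the integrals $\int_{\mathcal E}\sum_{j\leq n}(m_j-M_j^+)/j\,d\nu$ are bounded above. Adding the martingale, we obtain $\int_{\mathcal E}\sum_j(m_j-b_j)/j\,d\nu<\infty$. Let $L\to\infty$.
\end{proof}

We turn to integrability. Under $\mu^x_{Q_j}$ the variables $M_j^+$ and $-M_j^-$ are independent, take values in $[-1,1]$, and have means at most $m_j$. Hoeffding's lemma gives, for every $x$,
\begin{equation}\label{hoeff}
\mu^x_{Q_j}(e^{Y_j})\leq\exp\left(\frac{2a(m_j-m_*)}j+\frac{a^2}{j^2}\right).
\end{equation}
The product of these bounds over all $j$ is finite.

Let $I_k=\{j:\sqrt k<j\leq k\}$ and $V_k=\exp\sum_{j\in I_k}Y_j$.

\begin{claim}\label{penalty}
If a finite set $\Delta$ contains $Q_j$ for all $j\leq k$, then $\mu^\pm_\Delta(V_k)\leq Ck^{-6}$.
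\end{claim}

\begin{proof}
Let $Q=\bigcup_{j\in I_k}Q_j$. Under $\mu^+_Q$ all the $M_j^\pm$, $j\in I_k$, are independent, and $M_j^+$ and $M_j^-$ have the same mean. By Hoeffding's lemma,
$$\mu^+_Q(V_k)\leq\exp\sum_{j\in I_k}\left(-\frac{2am_*}j+\frac{a^2}{j^2}\right)\leq Ck^{-6}.$$
Couple $\mu^+_\Delta$ below $\mu^+_Q$. At a site of $B_j(\pm z_j)$ the two configurations differ with probability at most $m_j-m_*$. So they give different values of $V_k$ with probability at most $Ce^{-c\sqrt k}$. Since $V_k\leq Ck^a$, the bound follows. The minus measure is treated in the same way.
\end{proof}

Let $n\geq k\geq1$, and note that $G_k\setminus G_{k-1}=G_k\setminus D_k$. Integrating out the spins in $Q_j$, for $j\leq n$ outside $I_k$, and using \eqref{hoeff}, we get
$$\int_{G_k\setminus G_{k-1}}e^{F_n}\,d\nu\leq C\int_{G_k\setminus D_k}V_k\,d\nu.$$
The event $G_k$ does not depend on the spins in $B_{r_k}$. Apply Lemma \ref{screen} with $\Lambda=B_{r_k}$. If no minus path crosses $A_k$, then $\Delta$ contains $B_{R_k+2k}$, and hence all $Q_j$ with $j\leq k$. So this case contributes at most $Ck^{-6}\nu(G_k)$, by Claim \ref{penalty}. The case in which no plus path crosses $A_k$ is symmetric.

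By Claim \ref{Gk} and Fatou's lemma, $\int_{G_k\setminus G_{k-1}}e^F\,d\nu\leq Ck^{-2}$. Finally, \eqref{hoeff} gives $\int_{G_0}e^F\,d\nu\leq C\nu(G_0)$. Summing over $k$ completes the proof.
\end{proof}

Define $\mu_0=e^F\nu/\nu(e^F)$. Since $F\circ\theta_v-F=-2h^0_vx_v$, this is a Gibbs state for $h^0$. By \eqref{folner} its Radon--Nikodym derivatives under the shift are the continuous functions
\begin{equation}\label{RN0}
\omega^0_g=\exp\lim_{n\to\infty}(F_n\circ T_g-F_n).
\end{equation}

\begin{prop}\label{tail}
The measure $\mu_0$, and hence also $\nu$, is tail-trivial.
\end{prop}

\begin{proof}
Given $x,y\in X$, call a nearest-neighbor edge $\{u,v\}$ \emph{eligible} if
$$x_u=x_v=-y_u=-y_v.$$
Declare each eligible edge \emph{open}, independently, with probability $1-e^{-4\beta}$. All other edges are closed. We speak of \emph{open clusters} for this percolation.

Suppose that $x$ and $y$ are independent and are Gibbs in a finite set $K$ for the same field. Their joint weight with the edges has a factor $e^{h_v(x_v+y_v)}$ for each site. An open edge has the factor $e^{2\beta}-e^{-2\beta}$. A closed edge has the factor $e^{2\beta x_ux_v}$, $1$ or $e^{-2\beta}$, according to whether $x$ and $y$ disagree at none, one or both of its endpoints. Therefore:
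\begin{equation}\label{swap}
\text{\parbox{0.8\textwidth}{on the event that no open edge leaves $K$, exchanging $x$ and $y$ on $K$ preserves the joint law.}}
\end{equation}

\begin{claim}\label{small}
Let $x$ and $y$ be independent with laws $\kappa_s$ and $\kappa_{s'}$, where $s$ and $s'$ equal the same constant on $B_{r+1}(v)$. Then the open cluster of $v$ leaves $B_r(v)$ with probability at most $m_r-m_*$.
\end{claim}

\begin{proof}
Assume that the constant is $1$. Along an open path the pair $(x,y)$ is constantly $(1,-1)$ or constantly $(-1,1)$. Given $(x,y)$, the probability that $v$ is joined to the complement of $B_r(v)$ by a path of the first kind is increasing in $x$ and decreasing in $y$. By \eqref{sandwich} it is enough to bound its expectation when $x$ has law $\mu^+_{B_r(v)}$ and $y$ has law $\mu^+$.

For this pair, \eqref{swap} shows that $x_v-y_v$ has integral zero over the event that the cluster of $v$ stays in $B_r(v)$. On the complementary event $(x_v,y_v)=(1,-1)$, because $x=1$ outside $B_r(v)$. So the complementary event has probability $(m_r-m_*)/2$. Paths of the second kind are symmetric.
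\end{proof}

\begin{claim}\label{finite}
If $x$ and $y$ are independent with law $\mu_0$, then almost surely all open clusters are finite.
\end{claim}

\begin{proof}
Fix a site $o$, and let $N_n$ be the number of sites of its open cluster in the column $\{n\}\times\Z$. We estimate $N_n$ under $\kappa_s\otimes\kappa_{s'}$. Almost sure statements then transfer to $\mu_0\otimes\mu_0$, which is equivalent to $\nu\otimes\nu$.

At most $|H_n(x)-H_n(y)|+2W_n(x)+2W_n(y)+1$ sites of the column have $s_v\neq s'_v$. By Claim \ref{small} and Proposition \ref{plus}(3), any other site $v$ belongs to the cluster of $o$ with probability at most
$$C\left(1+\min\{\varrho_x(v),\varrho_y(v),|v-o|\}\right)^{-4}.$$
Summing over the column gives
$$\mathbf E(N_n\mid s,s')\leq C\left(1+|H_n(x)-H_n(y)|+W_n(x)+W_n(y)\right).$$
Hence almost surely every $N_n$ is finite. By Lemma \ref{meet} and Fatou's lemma, also $\liminf N_n<\infty$ in both directions.

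Let $\mathcal F_n$ be generated by $x$, $y$ and the states of the edges inside $\{v_1\leq n\}$. For $n\geq o_1$, at most $N_n$ sites of column $n$ are joined to $o$ inside this half-plane. If the edges leading from them to the right are closed, the cluster stays in the half-plane. Hence
$$\mathbf P(\text{the cluster of $o$ is bounded to the right}\mid\mathcal F_n)\geq e^{-4\beta N_n}.$$
By L\'evy's zero--one law the left side converges to the indicator of this event. The right side does not tend to zero, so the event has probability one. The same holds to the left. The cluster thus meets finitely many columns, each in a finite set.
\end{proof}

Let $A$ be a $\Theta$-invariant Borel set, and let $f$ depend on the spins in a finite set $\Lambda$. Exchange $x$ and $y$ on the union of the open clusters that meet $\Lambda$. By Claim \ref{finite} and \eqref{swap} this preserves the joint law. It changes $x$ at finitely many sites and replaces $x|_\Lambda$ by $y|_\Lambda$. Therefore
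$$\mu_0(\one_Af)=\mathbf E\left(\one_A(x)f(y)\right)=\mu_0(A)\,\mu_0(f).$$
So $A$ is independent of itself.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
Only the ergodicity of the shift remains. For a local function $f$, the function
$$\limsup_{n\to\infty}\frac1n\sum_{i<n}f\left(T_{(i,H_i(x))}x\right)$$
is flip-invariant, hence a.e.\ constant by Proposition \ref{tail}. On $X_0$ it is the limit of the ergodic averages of $f$ under $S$. So $S$ is ergodic. A shift-invariant set is determined by its $S$-invariant trace on $X_0$, so the shift is ergodic too. Since $\nu$ is infinite, invariant and equivalent to the nonatomic measure $\mu_0$, the type is $\mathrm{II}_\infty$.
\end{proof}

\section{\texorpdfstring{Proof of the Type $\mathrm{III}$ Cases}{Proof of the Type III Cases}}\label{SecIII}

Here we prove Theorem \ref{ThmA}. The first step shows that a weak field can produce any finitely supported law.

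\begin{lem}\label{laws}
Let $\eta$ be a finitely supported probability measure on $\R$. There are uniformly bounded functions $Z^{(n)}(x)=c_0+\sum_vk^{(n)}_vx_v$, with $k^{(n)}$ finitely supported, such that the following hold as $n\to\infty$.
\begin{enumerate}
\item $\|k^{(n)}\|_p\to0$ for every $p>1$.
\item $\|Z^{(n)}\circ g-Z^{(n)}\|_\infty\to0$ for every $g\in\Gamma$.
\item Under every probability measure $P\ll\nu$, the law of $Z^{(n)}$ converges weakly to $\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $J_n\subset\Z$ be arbitrary sets. A flip changes only finitely many $H_n$, so every weak$^*$ limit point of $\one_{\{H_n\in J_n\}}$ in $L^\infty(\nu)$ is flip-invariant. By Proposition \ref{tail} it is constant. Thus
\begin{equation}\label{forget}
P(H_n\in J_n)-P'(H_n\in J_n)\to0\quad\text{for all probability measures }P,P'\ll\nu.
\end{equation}
Taking vertical translates of $P$ for $P'$, we get $P(H_n=j_n)-P(H_n=j_n+i)\to0$ for every $i$ and every sequence $(j_n)$. These events are disjoint for different $i$, so
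\begin{equation}\label{spread}
\sup_jP(H_n=j)\to0.
\end{equation}

Write $\eta=\sum_{i=0}^lq_i\delta_{t_i}$. Let $P_0=w\nu/\nu(w)$, whose conditional laws given $s$ are the $\kappa_s$. By \eqref{spread} there are integers $j_{n,1}\leq\dots\leq j_{n,l}$ with
$$P_0(H_n<j_{n,i})\to q_0+\dots+q_{i-1}.$$
By \eqref{forget} the same limits hold for every $P\ll\nu$. Put $v_{n,i}=(n,j_{n,i})$.

Fix $r$. The variables $L_{2r+1}\circ S^n\circ\pi$ are tight under $P_0$, because $S$ preserves the finite measure $\nu|_{X_0}$. By \eqref{spread}, $|j_{n,i}-H_n|\to\infty$ in probability. Hence, with probability tending to one,
$$s\equiv\sign(j_{n,i}-H_n)\quad\text{on }B_{2r+1}(v_{n,i}).$$
On this event, \eqref{sandwich} and a monotone coupling give
$$\kappa_s\left(\left|M_r(v_{n,i})-m_*\sign(j_{n,i}-H_n)\right|\right)\leq\mu^+\left(|M_r(0)-m_*|\right)+m_r-m_*.$$
The right side tends to zero as $r\to\infty$. So, if $\rho_n\to\infty$ slowly enough, then
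$$M_{\rho_n}(v_{n,i})-m_*\sign(j_{n,i}-H_n)\to0$$
in $P_0$-probability, and thus in $P$-probability for every $P\ll\nu$. Define
$$Z^{(n)}=t_0+\sum_{i=1}^l\frac{t_i-t_{i-1}}2\left(1-\frac{M_{\rho_n}(v_{n,i})}{m_*}\right).$$
With probability tending to one, this is close to $t_i$, where $i$ is the number of the thresholds $j_{n,1},\dots,j_{n,l}$ below $H_n$. This proves (3).

The coefficients satisfy $\|k^{(n)}\|_1\leq C$ and $\|k^{(n)}\|_\infty\leq C\rho_n^{-2}$, which gives (1). A flip or a unit shift changes $Z^{(n)}$ by at most $C/\rho_n$. These maps generate $\Gamma$, which gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Type $\mathrm{II}_1$ is given by $\mu^+$, and type $\mathrm{II}_\infty$ by Theorem \ref{ThmB}. Every type $\mathrm{III}_\lambda$ has a tail boundary flow (see Section \ref{SecEx}), so it is enough to realize the flow of a given sequence $(\eta_k)$.

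We construct functions $Z_k=\mathrm{const}+\sum_vh^k_vx_v$ and probability measures
$$\mu_k=\frac{e^{Z_k}\mu_{k-1}}{\mu_{k-1}(e^{Z_k})},\qquad k\geq1,$$
starting from the state $\mu_0$ of Section \ref{SecII}. Each $\mu_k$ is equivalent to $\nu$, so it is ergodic both for the shift and for $\Theta$. Its Radon--Nikodym derivatives
$$\omega^k_g=\omega^0_g\exp\sum_{j\leq k}(Z_j\circ g-Z_j),\qquad g\in\Gamma,$$
are continuous. Let $\widehat Z_k$ be the atom of $\eta_k$ nearest to $Z_k$, with a fixed rule for ties. It is a local function. Let $\sigma_k\in(0,1]$ be a lower bound for the distances between distinct atoms of $\eta_k$. Fix an enumeration of $\Gamma$, a dense sequence $(u_l)$ in $C(X)$, and a metric for the weak topology on the probability measures on $X$.

\subsubsection*{The induction}

At step $k$ we also choose an integer $n_k$, a finite symmetric set $\Gamma_k\subset\Gamma$, a number $\delta_k>0$ and a weakly closed neighborhood $\mathcal U_k$ of $\mu_k$. Start with $\Gamma_0=\emptyset$, $\delta_0=1$ and the set $\mathcal U_0$ of all probability measures. Put
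$$\epsilon_k=2^{-k}\min(\delta_{k-1},\sigma_k/4).$$

Apply Lemma \ref{laws} to the probability measure proportional to $e^{-t}d\eta_k(t)$, and take $Z_k=Z^{(n)}$ for a large $n$. Part (3) of the lemma applies to $\mu_{k-1}$ conditioned on any set of positive measure. Hence, as $n\to\infty$, for every Borel set $A$ and every atom $t$ of $\eta_k$,
$$\mu_k\big(A\cap\{\widehat Z_k=t\}\big)\to\mu_{k-1}(A)\,\eta_k(\{t\}),\qquad\mu_k\big(|Z_k-\widehat Z_k|\geq\epsilon_k\big)\to0.$$
So we can choose $n$ such that $\mu_k$ lies in the interior of $\mathcal U_{k-1}$,
\begin{equation}\label{choice}
\|h^k\|_{1+1/k}<2^{-k},\qquad\|Z_k\circ g-Z_k\|_\infty<\epsilon_k\ \text{ for }g\in\Gamma_{k-1},
\end{equation}
and the following two conditions hold for $P=\mu_k$.
\begin{itemize}
\item[(a)] $P(|Z_k-\widehat Z_k|\geq\epsilon_k)<\epsilon_k$.
\item[(b)] The law of $(\widehat Z_1,\dots,\widehat Z_k)$ under $P$ has a density strictly between $1/2$ and $2$ with respect to $\eta_1\otimes\dots\otimes\eta_k$.
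\end{itemize}

Next choose $n_k>n_{k-1}$ with $\mu_k(|F-F_{n_k}|>2^{-k})<2^{-k}$. For $k\geq2$ we may assume that $n$ was so large that the corresponding inequality of step $k-1$ remains true for $\mu_k$. Then $P=\mu_k$ satisfies
\begin{itemize}
\item[(c)] $P(|F_{n_k}-F_{n_{k-1}}|>2^{2-k})<2^{2-k}$, if $k\geq2$.
\end{itemize}

The last condition records the ergodicity of $\mu_k$ in finitely many inequalities. Let $\Gamma'$ be either the group of shifts or $\Theta$, and let $0\leq i<k$ and $l\leq k$. Let $\mathcal Q$ be the finite clopen partition generated by $\widehat Z_{i+1},\dots,\widehat Z_k$. Consider the functions
$$(\varphi\circ g)\,\omega^k_g-\varphi,$$
where $g\in\Gamma'$, and $\varphi\in C(X)$ is supported on the clopen set of those $x$ for which $x$ and $g^{-1}x$ lie in the same atom of $\mathcal Q$. The $\mu_k$-integral of such a function against $f\in L^\infty(\mu_k)$ equals $\mu_k((f\circ g^{-1}-f)\varphi)$. If all these integrals vanish, then $f$ is constant on each atom of $\mathcal Q$, by the ergodicity of $\Gamma'$.

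Let $u'$ be the conditional expectation of $u_l$ given $\mathcal Q$ under $\mu_k$. By the Hahn--Banach theorem, $u_l-u'$ is in the closed span of the above functions in $L^1(\mu_k)$. So there are finitely many such pairs $(g_\alpha,\varphi_\alpha)$ for which $P=\mu_k$ satisfies
\begin{itemize}
\item[(d)] $\displaystyle\int\Big|u_l-u'-\sum_\alpha\left((\varphi_\alpha\circ g_\alpha)\,\omega^k_{g_\alpha}-\varphi_\alpha\right)\Big|\,dP<\frac1k.$
\end{itemize}
We do this for each of the finitely many triples $(\Gamma',i,l)$.

Conditions (a)--(d) are weakly open in $P$. Choose $\mathcal U_k\subset\mathcal U_{k-1}$, of diameter less than $2^{-k}$, on which they all hold. Let $\Gamma_k$ contain $\Gamma_{k-1}$, the $k$-th element of $\Gamma$ and all the $g_\alpha$. Finally, choose $\delta_k\leq\delta_{k-1}$ so that, for each sum in (d),
\begin{equation}\label{delta}
\delta_k\sum_\alpha\|\varphi_\alpha\|_\infty\left(1+\|\omega^k_{g_\alpha}\|_\infty\right)<\frac1k.
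\end{equation}

\subsubsection*{The limit}

The measures $\mu_k$ converge weakly to some $\mu\in\bigcap_k\mathcal U_k$. So (a)--(d) hold for $P=\mu$ and every $k$. By \eqref{choice}, $\omega^k_g$ converges uniformly to a positive continuous function $\omega_g$ for every $g\in\Gamma$. Passing to the limit in the identity $\mu_k((\varphi\circ g)\omega^k_g)=\mu_k(\varphi)$, we see that $g$ is nonsingular for $\mu$ with derivative $\omega_g$. Taking $g$ to be a flip shows that $\mu$ is a Gibbs state for
$$h=h^0+\sum_{k\geq1}h^k.$$
By \eqref{choice}, $h\in\ell^p$ for all $p>1$. By (b), the law of $(\widehat Z_k:k\geq1)$ under $\mu$ is equivalent to $\bigotimes_k\eta_k$.

Let $g\in\Gamma_k$ and $j>k$. If $|Z_j-\widehat Z_j|<\epsilon_j$ at $x$, then $\widehat Z_j(gx)=\widehat Z_j(x)$ by \eqref{choice}. Since $\sum_{j>k}\epsilon_j\leq\delta_k$, we get
\begin{equation}\label{later}
\mu\big(\widehat Z_j\circ g\neq\widehat Z_j\text{ for some }j>k\big)\leq\delta_k,\qquad|\omega_g-\omega^k_g|\leq2\delta_k\omega^k_g.
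\end{equation}
Write $\mathcal Z_i=\sigma(\widehat Z_j:j>i)$.

\begin{claim}\label{fibre}
Let $\Gamma'$ be the group of shifts or $\Theta$, let $i\geq0$, and let $f\in L^\infty(\mu)$. Suppose that, for every $g\in\Gamma'$, we have $f(gx)=f(x)$ for a.e.\ $x$ such that $\widehat Z_j(gx)=\widehat Z_j(x)$ for all $j>i$. Then $f$ is $\mathcal Z_i$-measurable.
\end{claim}

\begin{proof}
Every $\mathcal Z_i$-measurable function satisfies the hypothesis. So we may assume that $\mathbf E_\mu(f\mid\mathcal Z_i)=0$ and $|f|\leq1$, and we must show that $f=0$. Fix $l$, take $k>\max(i,l)$, and consider the corresponding inequality (d). The function $u'$ is $\mathcal Z_i$-measurable, so $\mu(fu')=0$. By the hypothesis, the support condition on $\varphi_\alpha$ and \eqref{later},
$$\left|\mu\left(f\cdot\left((\varphi_\alpha\circ g_\alpha)\,\omega_{g_\alpha}-\varphi_\alpha\right)\right)\right|=\left|\mu\left((f\circ g_\alpha^{-1}-f)\,\varphi_\alpha\right)\right|\leq2\delta_k\|\varphi_\alpha\|_\infty.$$
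Replacing $\omega_{g_\alpha}$ by $\omega^k_{g_\alpha}$ costs at most $2\delta_k\|\varphi_\alpha\|_\infty\|\omega^k_{g_\alpha}\|_\infty$. Now (d) and \eqref{delta} give $|\mu(fu_l)|\leq3/k$. Hence $\mu(fu_l)=0$ for all $l$.
\end{proof}

In particular, a bounded $\Gamma'$-invariant function is $\mathcal Z_i$-measurable for all $i$. It is therefore constant by Kolmogorov's zero--one law. So $\mu$ is tail-trivial, and the shift is ergodic and conservative.

\subsubsection*{The associated flow}

By (a), (c) and the Borel--Cantelli lemma,
$$\Phi=\lim_{k\to\infty}F_{n_k}+\sum_{k\geq1}(Z_k-\widehat Z_k)$$
exists $\mu$-a.e. By \eqref{RN0}, for $g\in\Z^2$ we have
$$\log\omega_g=\Phi\circ T_g-\Phi+c_g,\qquad c_g:=\sum_{k\geq1}(\widehat Z_k\circ T_g-\widehat Z_k).$$
The last sum has a.e.\ finitely many nonzero terms, by (a) and \eqref{choice}. The change of variable $t\mapsto t+\Phi(x)$ commutes with translation in $t$. It turns the Maharam extension into the action
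$$(x,t)\mapsto(T_gx,\,t-c_g(x)).$$

Let $f(x,t)$ be a bounded invariant function for this action, and put $\Sigma_i=\widehat Z_1+\dots+\widehat Z_i$. For a.e.\ $t$, the function $x\mapsto f(x,t-\Sigma_i(x))$ satisfies the hypothesis of Claim \ref{fibre} for the shifts. Hence, for every $i\geq0$, the function $f$ depends only on
$$(t+\Sigma_i,\ \widehat Z_{i+1},\ \widehat Z_{i+2},\dots).$$
Conversely, every function with this property is invariant, because $T_g$ changes only finitely many of the $\widehat Z_k$ at a.e.\ point. The law of $(\widehat Z_k)$ is equivalent to $\bigotimes_k\eta_k$, so the associated flow is the tail boundary flow of $(\eta_k)$.
\end{proof}

\section{Proofs of the Rigidity Theorems}

Here we prove Theorems \ref{ThmC} and \ref{ThmD}. We need the following form of the Hopf Argument (compare \cite[Section 4]{AR}). For $\Z^d$ it has a short direct proof.

\begin{lem}\label{hopf}
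Let $\Z^d$ act nonsingularly and conservatively on a Polish metric space $Y$ with a Borel probability measure $P$, and let $\omega_g$ be the derivatives. Let $V$ be a nonsingular Borel injection defined on a subset of $Y$. Suppose that, for a.e.\ $y$ in its domain,
$$\mathrm{dist}(gy,gVy)\xrightarrow[g\to\infty]{}0,\qquad K(y):=\sup_g\max\left\{\frac{\omega_g(Vy)}{\omega_g(y)},\frac{\omega_g(y)}{\omega_g(Vy)}\right\}<\infty.$$
Then $\one_A(Vy)=\one_A(y)$ a.e.\ on the domain, for every invariant set $A$.
\end{lem}

\begin{proof}
Let $\mathsf A_n\psi=\sum_{g\in B_n}\omega_g\,\psi\circ g\big/\sum_{g\in B_n}\omega_g$. For $\psi\geq0$, a change of variables and the chain rule give
$$P(\mathsf A_n\psi)=\int\psi\sum_{g\in B_n}\frac{\omega_g}{\sum_{k\in B_n(g)}\omega_k}\,dP\leq2^dP(\psi).$$
The inequality holds because $B_n$ is covered by $2^d$ cubes of side $n$, and each of them is contained in $B_n(g)$ for all its points $g$.

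Let $\varphi:Y\to[0,1]$ be Lipschitz and put $\psi=|\varphi-\one_A|$. For every $g$,
$$|\one_A(y)-\one_A(Vy)|\leq\psi(gy)+\psi(gVy)+|\varphi(gy)-\varphi(gVy)|.$$
Average over $g\in B_n$ with the weights $\omega_g(y)$. Since $\sum_g\omega_g=\infty$,
$$|\one_A(y)-\one_A(Vy)|\leq\mathsf A_n\psi(y)+K(y)^2\mathsf A_n\psi(Vy)+o(1),$$
where the last term is bounded. Integrate over the set where $K\leq k$ and $dP\circ V/dP\geq1/k$, and let $n\to\infty$. The integral of the left side is at most $2^d(1+k^3)P(\psi)$, which can be made arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}]
For $x,y$ that differ at finitely many sites, let $c(x,y)=\log(d\mu(y)/d\mu(x))$. This is a sum of logarithms of ratios of the kernels $p_v$. The chain rule gives
\begin{equation}\label{chain}
\log\omega_g(y)-\log\omega_g(x)=c(T_gx,T_gy)-c(x,y).
\end{equation}
By \eqref{Doeblin} the right side is bounded in $g$. So Lemma \ref{hopf} applies to the change of a single symbol. Hence shift-invariant sets are tail sets, and the shift is ergodic.

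\begin{claim}\label{slow}
For every $g$, we have $p_{v+g}-p_v\to0$ as $v\to\infty$.
\end{claim}

\begin{proof}
Fix $a$ and $\zeta$, and let $\psi_v=\one_{\{\zeta_v=\zeta\}}\left(\one_{\{x_v=a\}}-p_v(a\mid\zeta)\right)$. Then $\mu(\psi_vf)=0$ if $f$ does not depend on $x_v$. Hence $\mu(\psi_vf)\to0$ for every $f\in L^1(\mu)$. For $f=d(T_g)_*\mu/d\mu$ this integral equals
$$\mu(\zeta_{v+g}=\zeta)\left(p_{v+g}(a\mid\zeta)-p_v(a\mid\zeta)\right),$$
and the first factor is at least $\delta^{|B_r|}$.
\end{proof}

Fix $a\neq b$ and $\zeta$, and put
$$D(v)=\log\frac{p_v(b\mid\zeta)}{p_v(a\mid\zeta)}.$$
For $|u-v|>2r$, let $V_{u,v}$ exchange $x_u$ and $x_v$ on the set where $\zeta_u=\zeta_v=\zeta$, $x_u=a$ and $x_v=b$. If $y=V_{u,v}x$, then $c(x,y)=D(u)-D(v)$. By Claim \ref{slow},
$$c(T_gx,T_gy)=D(u-g)-D(v-g)\xrightarrow[g\to\infty]{}0.$$
Together with \eqref{chain}, this shows that the images of $(x,t)$ and $(y,t-c(x,y))$ under $\widetilde T_g$ are asymptotic.

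Equip $X\times\R$ with the probability measure $\mu\otimes\frac12e^{-|t|}dt$. The derivative of $\widetilde T_g$ is then $\omega_g(x)\exp(|t|-|t-\log\omega_g(x)|)$, so the second hypothesis of Lemma \ref{hopf} follows from \eqref{chain} as well. Consequently, every bounded $\widetilde T$-invariant function is invariant under the Maharam extension of every $V_{u,v}$.

\begin{claim}\label{pairs}
Suppose that there are sites $u_k,v_k$, $k\geq1$, all at mutual distances greater than $2r$, such that $D_k=D(u_k)-D(v_k)$ satisfies $D_k\to0$ and $\sum_kD_k^2=\infty$. Then the shift is of type $\mathrm{III}_1$.
\end{claim}

\begin{proof}
Let $\mathcal K$ be the set of $k$ for which $\zeta_{u_k}=\zeta_{v_k}=\zeta$ and $\{x_{u_k},x_{v_k}\}=\{a,b\}$. Given the coordinates outside $B_r(u_k)\cup B_r(v_k)$, the event $k\in\mathcal K$ has probability at least $\delta^{2|B_r|}$. So $\sum_{k\in\mathcal K}D_k^2=\infty$ a.s., by the conditional Borel--Cantelli lemma.

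Condition on everything except the order of the symbols $a,b$ in the pairs with $k\in\mathcal K$. By the Markov property these orders are independent two-valued variables with odds $e^{D_k}$, and $V_{u_k,v_k}$ changes the $k$-th of them. For a product measure with $D_k\to0$ and $\sum D_k^2=\infty$, the changes of finitely many coordinates have an ergodic Maharam extension. This is the Araki--Woods lemma; see \cite[Proposition 1.5]{DL} or \cite[Proposition 2.1]{BKV}. Hence every bounded $\widetilde T$-invariant function is independent of $t$, and so it is constant by ergodicity.
\end{proof}

Suppose that $D(v)$ has no limit at infinity. The complement of every cube is connected, since $d\geq2$, and the increments of $D$ tend to zero. So the limit points of $D$ fill an interval of positive length. We can then choose the sites in Claim \ref{pairs} with $D_k$ comparable to $k^{-1/2}$.

Suppose that $D(v)\to D_\infty$ and $\sum_v(D(v)-D_\infty)^2=\infty$. The sum diverges on some coset of $(4r+2)\Z^d$, and we enumerate this coset as $(u_k)$. In its translate by $(2r+1,0,\dots,0)$ choose distinct sites $v_k$ with $|D(v_k)-D_\infty|<2^{-k}$. Again Claim \ref{pairs} applies.

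So if the type is not $\mathrm{III}_1$, then for all $a,b,\zeta$ the function $D$ is a constant plus an $\ell^2$ function. The kernel $p_v$ is a Lipschitz function of these finitely many numbers, and the theorem follows with $p=\lim_{v\to\infty}p_v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmD}]
We use two results of Ding, Song and Sun \cite[Corollaries 1.3 and 1.6]{DSS}. For $\beta<\beta_c$ the influence of the boundary decays exponentially, uniformly in the field, so the Gibbs state is unique. Also, in any field,
$$0\leq\mathrm{Cov}(x_u,x_v)\leq G(u-v),$$
where $G$ is the two-point function in zero field and the lower bound is the FKG inequality. The sum $\chi=\sum_vG(v)$ is finite \cite{ABF}.

The unique state $\mu$ is tail-trivial. The logarithmic odds of $p_v$ are $2h_v+2\beta\sum_{u\sim v}x_u$. So by Theorem \ref{ThmC} the type is $\mathrm{III}_1$, unless $h=b+k$ with $b$ constant and $k\in\ell^2$.

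In the latter case let $\mu_b$ be the Gibbs state for the constant field $b$, which is shift-invariant. Put $Z_n=\sum_{v\in B_n}k_v(x_v-\mu_b(x_v))$. The covariance bound shows that $Z_n$ converges in $L^2(\mu_b)$ to some $Z$. The second derivative of $\log\mu_b(e^{tZ_n})$ is the variance of $Z_n$ in the field $b+tk\one_{B_n}$, so it is at most $\chi\|k\|_2^2$. Hence $\mu_b(e^{Z_n})\leq\exp(\chi\|k\|_2^2/2)$, and $e^Z$ is integrable by Fatou's lemma. Since $Z\circ\theta_v-Z=-2k_vx_v$, the measure $e^Z\mu_b/\mu_b(e^Z)$ is a Gibbs state for $h$. By uniqueness it equals $\mu$, so the type is $\mathrm{II}_1$.
\end{proof}

\section{Examples}\label{SecEx}

The following choices in Theorem \ref{ThmA} give all the types $\mathrm{III}$.
\begin{enumerate}
\item Let every $\eta_k$ be uniform on $\{0,\log\lambda\}$, where $0<\lambda<1$. The tail boundary of this recurrent walk is $\R/\Z\log\lambda$, and the type is $\mathrm{III}_\lambda$.
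\item Let $\eta_k$ be uniform alternately on $\{0,1\}$ and on $\{0,\sqrt2\}$. Every tail function has both $1$ and $\sqrt2$ as periods, so the flow is trivial and the type is $\mathrm{III}_1$.
\item Let $\eta_k$ be uniform on $\{0,3^k\}$. The functions $\exp(2\pi i3^{-n}(t+y_1+\dots+y_n))$ are eigenfunctions, so the flow is neither trivial nor periodic. It is not the translation flow on $\R$ either, since that would require $\sum_k\int\min(1,|t-t_k|)^2\,d\eta_k(t)<\infty$ for some numbers $t_k$ \cite[Proposition 2.1]{BV1}. So the type is $\mathrm{III}_0$.
\end{enumerate}

Combining Theorem \ref{ThmA} with the classification of amenable actions up to orbit equivalence \cite{Kri,CFW}, we obtain the following.

\begin{cor}
Let $\beta>\beta_c$. Every nonatomic product odometer is orbit equivalent to the shift on an extremal Gibbs state of the planar Ising model at inverse temperature $\beta$, in a field that belongs to $\ell^p$ for all $p>1$. In particular, every Araki--Woods factor of type $\mathrm{III}$ is the crossed product of such a state by the shift.
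\end{cor}

Our methods leave three questions open. We do not know whether the dichotomy of Theorem \ref{ThmD} holds at $\beta=\beta_c$, whether Theorem \ref{ThmA} has an analogue for $d\geq3$, or whether a flow that is not approximately transitive can arise from an extremal planar Ising state.

\appendix

\section{Mixing Properties of the Plus Phase}\label{App}

\begin{proof}[Proof of Lemma \ref{screen}]
Let $u\notin\Delta(x)$ be $\T$-adjacent to $\Delta(x)$. If $x_u=-1$, then $u$ lies on a minus path starting outside $\Lambda$, which contradicts the definition of $\Delta(x)$. So $\Delta(x)$ is surrounded by plus spins. Changing $x$ inside $\Delta(x)$ therefore does not affect the minus paths that start outside $\Lambda$. Hence, for each $\Delta_0\subset\Lambda$, the event $\{\Delta=\Delta_0\}$ is determined by the spins outside $\Delta_0$, and on this event the boundary condition of $\Delta_0$ is plus.
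\end{proof}

\begin{proof}[Proof of Proposition \ref{plus}]
(1) We use the Edwards--Sokal coupling and planar duality for the random-cluster model with $q=2$ \cite[Chapters 1, 4 and 6]{Gri}. They couple $\mu^+_\Lambda$ with a percolation on the unit squares, in which two neighboring squares are joined whenever their common side has opposite spins at its endpoints. This percolation is stochastically dominated by the free infinite-volume random-cluster measure $\phi$ at the dual parameter. Since $\beta_c$ is the self-dual point, $\phi$ is subcritical. The volume of a cluster of $\phi$ therefore has an exponential tail \cite[Theorem 1.5]{Hut}.

Let $N_A$ be the number of squares in the clusters that meet $A$. A contour stays within one cluster, and each square contains two vertices of the hexagonal lattice. So the total length of the contours meeting $A$ is at most $2N_A$. With $\phi$-probability at least $c^k$, all edges of a fixed spanning tree of $A$ are present, and then these clusters coincide. By the FKG inequality, $c^k\phi(N_A\geq n)\leq Ce^{-cn}$. This proves (1).

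(2) Under $\mu^+_\Lambda$ all minus clusters are finite. If the minus cluster of $v$ leaves $B_r(v)$, its outer boundary is a contour of some length $n\geq r$ that surrounds $v$. This contour meets a square within distance $n$ of $v$. By (1), the probability is at most $\sum_{n\geq r}Cn^2e^{-cn}$. The event is local, so the bound passes to $\mu^+$.

(3) Apply Lemma \ref{screen} to $\mu^+$ with $\Lambda=B_r$. By (2), the event $0\notin\Delta$ has probability $\epsilon\leq Ce^{-cr}$. If $0\in\Delta$, then $\mu^+_\Delta(x_0)\geq m_r$. Hence $m_*\geq(1-\epsilon)m_r-\epsilon$.
\end{proof}

\end{document}
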